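\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pp}{Proposition}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\theoremstyle{definition}
\newtheorem{den}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Asymptotic behavior of the persistence probability for stationary Gaussian processes with a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
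\maketitle

\begin{abstract}
\noindent
The persistence problem asks for the probability $p(T)$ that a centered stationary Gaussian process stays positive during a long time $T$. For a bounded spectrum with a gap at the origin, known estimates point to a decay of the form $\exp(-\theta T^2)$, but give neither the existence of the constant $\theta$ nor its value. We prove that $\theta$ exists, in discrete and in continuous time, whenever the spectral density is almost everywhere positive on finitely many bounded intervals and vanishes elsewhere. The constant depends only on these intervals. We express it through an extremal subharmonic function, and compute it in elementary terms for sequences with one gap and for band-pass noise. We also obtain the limit shape of a sequence conditioned to stay positive. The existence theorems hold for fields in every dimension $d$, with $T^{d+1}$ in place of $T^2$. The proofs reduce the problem to the asymptotic behavior of prediction errors.
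\end{abstract}

\section{Introduction}

\subsection{The persistence problem}

Let $X(t)$, $t\in\R^d$, be a real centered stationary Gaussian field with an even spectral density $f$:
$$
\E X(t)X(s)=\int_{\R^d}e^{i\langle t-s,\la\rangle}f(\la)\,d\la,\qquad \int_{\R^d}f(\la)\,d\la=1 .
$$
Let $K\subset\R^d$ be a convex body, that is, a compact convex set with non-empty interior. The {\it persistence probabilities} with discrete and continuous parameter are
$$
p_n:=\PP\{X(k)>0,\ k\in nK\cap\Z^d\},\qquad p(T):=\PP\{X(t)>0,\ t\in TK\}.
$$
The classical case is $d=1$, $K=[0,1]$. Stationary sequences with a spectral density are included, by taking $f$ supported in $[-\pi,\pi]$.

The problem is to find the rate at which these probabilities tend to zero. It originates in the work of Rice \cite{Ri}, Slepian \cite{Sl}, and Newell and Rosenblatt \cite{NR}. The answer depends strongly on the behavior of $f$ at the origin. If $d=1$ and $f$ has a finite positive limit there, then under mild conditions $T^{-1}\ln p(T)$ converges (see Dembo and Mukherjee \cite{DM}, and Feldheim, Feldheim and Mukherjee \cite{FFM}). Fields with a spectral singularity at the origin were recently treated by Feldheim, Feldheim and Muirhead \cite{FFMu}.

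Here we consider the case of a {\it spectral gap}, where $f$ vanishes near the origin. Such processes are deterministic in the sense of prediction theory. The following condition is assumed throughout, except in Theorems A and B.

\medskip
\noindent{\bf Condition (C).} {\it The density $f$ is positive almost everywhere on a compact set $S=-S$ and vanishes outside $S$. The set $S$ is a union of convex sets whose volumes are bounded below by a positive constant.}
\medskip

We call $S$ the {\it spectrum}. For $d=1$ it is any symmetric finite union of non-degenerate compact intervals. For $d\ge2$ the condition covers spherical shells, which are the spectra of the band-limited fields of Sarnak and Wigman \cite{SW}. No continuity or lower bound is required of $f$. Since $S$ is bounded, we may take the paths of $X$ to be entire functions.

\paragraph{Some notation.}
Positive constants are denoted by $C,c,C_0,\dots$; unless called absolute, they may depend on $f$ and $K$. Inequalities between vectors are coordinatewise, and $|\cdot|$ denotes the Euclidean norm of a vector or the measure of a set. We put $I_n:=nK\cap\Z^d$. The space of complex Laurent polynomials $q(z)=\sum_{k\in I_n}q_kz^k$ is denoted by $\cP_n$, and $\cP_n^+$ consists of those with nonnegative coefficients. With $e^{i\la}:=(e^{i\la_1},\dots,e^{i\la_d})$, we write
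$$
\|q\|_S:=\max_{\la\in S}|q(e^{i\la})|,\qquad
\|q\|_f^2:=\int|q(e^{i\la})|^2f(\la)\,d\la=\E\Big|\sum_kq_kX(k)\Big|^2 .
$$

\subsection{Known results about the speed of decay}

The closest earlier results are the following two, in which $d=1$ and $K=[0,1]$.

\begin{TA}[Feldheim, Feldheim, Jaye, Nazarov and Nitzan \cite{FFJNN}]
If the spectral measure of a continuous centered stationary Gaussian process vanishes on $[-\delta,\delta]$, then $p(T)\le\exp(-c\delta^2T^2)$, where $c>0$ is an absolute constant.
\end{TA}

\begin{TB}[Krishna and Krishnapur \cite{KK}; Feldheim, Feldheim and Nitzan \cite{FFN}]
If a centered stationary Gaussian sequence has a spectral density that vanishes near the origin, then $\exp(-Cn^2)\le p_n\le\exp(-cn^2)$ for all large $n$.
\end{TB}

The lower bound in Theorem B is from \cite{KK}, and the upper bound from \cite{FFN}. The latter paper also shows that for an unbounded spectrum the decay can be faster than in Theorem A. We do not treat that case.

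These theorems leave open whether $n^{-2}\ln p_n$ and $T^{-2}\ln p(T)$ converge, and what the limits are. To our knowledge, the limit has not been found for any spectral density with a gap. We answer both questions under Condition (C). In particular, for a sequence with spectrum $\{\delta\le|\la|\le\pi\}$ we obtain
\begin{equation}\label{main1}
\lim_{n\to\infty}\frac{-\ln p_n}{n^2}=\frac{\pi-\delta}{4}\tan\frac\delta2-\frac12\ln\cos\frac\delta2 ,
\end{equation}
and for a continuous-time process with spectrum $\{a\le|\la|\le b\}$,
\begin{equation}\label{main2}
\lim_{T\to\infty}\frac{-\ln p(T)}{T^2}=\frac{b^2-a^2}{8\pi}\tan\frac{\pi a}{a+b}-\frac{(a+b)^2}{4\pi^2}\ln\cos\frac{\pi a}{a+b}.
\end{equation}

Our starting point is the extension by Babayan, Ginovyan and Taqqu \cite{BGT} of a theorem of Rosenblatt \cite{Ro}. They show that the $n$th root of the prediction error of a sequence whose spectrum is a finite union of arcs tends to the transfinite diameter of that union. Their key idea is that, on the exponential scale, the norm $\|q\|_f$ may be replaced by $\|q\|_S$. This turns a prediction error into a Chebyshev constant and removes the density from the problem. We show that $1/p_n$ is essentially a product of normalized prediction errors for $X$ observed in an exponentially weak noise, and apply this idea both to the errors and to the level of the noise.

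Other ingredients are also borrowed. The observation that positivity forces smallness underlies Theorems A and B, and lower bounds by a shift and a small ball estimate are standard (see \cite{FFN}). The limits in Section \ref{s31} are modeled on the directional Chebyshev constants of Zaharjuta \cite{Za} and Witt Nystr\"om \cite{WN}. To identify them for $d=1$ we use theorems of Bergweiler and Eremenko \cite{BE} and of Berman and Boucksom \cite{BB}.

Section \ref{s2} contains a general formula for Gaussian orthant probabilities. Sections \ref{s3} and \ref{s4} establish the limits for discrete and continuous parameter, respectively. In Section \ref{s5} we evaluate them for $d=1$ and derive \eqref{main1} and \eqref{main2}.

\section{Formulas for the persistence probability}\label{s2}

Let $Y=(Y_1,\dots,Y_N)$, $N\ge2$, be a centered Gaussian vector with a nonsingular covariance matrix $\Sigma$. Define
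\begin{equation}\label{ck}
c_k:=\max\{q_k:\ q\in\R^N,\ q\ge0,\ \langle\Sigma q,q\rangle\le1\},\qquad D:=\diag(c_1,\dots,c_N).
\end{equation}

\begin{pp}\label{orth}
The following assertions hold with an absolute constant $C$.
\begin{itemize}
\item[(a)] $\big|\ln\PP\{Y>0\}+\frac12\ln\det(I+D\Sigma D)\big|\le CN\ln N$.
\item[(b)] $\PP\{N^{-3}\le c_kY_k\le N\text{ for all }k\mid Y>0\}\ge1-C/N$.
\end{itemize}
\end{pp}

\begin{proof}
Write $Y=A\xi$, where $A=\Sigma^{1/2}$ and $\xi$ is a standard Gaussian vector. The event $\{Y>0\}$ depends only on the direction of $\xi$, so it is independent of $|\xi|$.

Fix $k$, and let $q$ minimize $\langle\Sigma q,q\rangle$ subject to $q\ge0$ and $q_k\ge1$. Then $q_k=1$, and the minimum is $c_k^{-2}$. Varying one coordinate at a time gives $\Sigma q\ge0$, and $q_j(\Sigma q)_j=0$ for $j\ne k$. Hence $(\Sigma q)_k=c_k^{-2}$. The vector $v_k:=c_kAq$ therefore satisfies
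\begin{equation}\label{vk}
|v_k|=1,\qquad Av_k\ge0,\qquad c_k(Av_k)_k=1 .
\end{equation}
Moreover, on the event $\{Y>0\}$,
\begin{equation}\label{small}
0<c_kY_k\le c_k\langle q,Y\rangle=\langle v_k,\xi\rangle\le|\xi| .
\end{equation}

(a) Since $\PP\{|\xi|^2\le2N\}\ge1/2$, independence and \eqref{small} give
$$\PP\{Y>0\}\le2\,\PP\{|DY|\le2N\}.$$
Next, put $v:=N^{-1}\sum_kv_k$. By \eqref{vk}, $|v|\le1$ and every coordinate of $DAv$ is at least $1/N$. Shifting a symmetric set by $v$ multiplies its standard Gaussian measure by at least $e^{-|v|^2/2}$. Consequently,
$$\PP\{Y>0\}\ge\PP\{|DA(\xi-v)|<1/N\}\ge e^{-1/2}\,\PP\{|DY|<1/N\}.$$
If $s_j^2$ are the eigenvalues of $D\Sigma D$, these two estimates imply
$$
e^{-1/2}\prod_j\PP\{s_j|\xi_j|<N^{-2}\}\le\PP\{Y>0\}\le2\prod_j\PP\{s_j|\xi_j|\le2N\}.
$$
The probability $\PP\{s|\xi_1|\le r\}$ is comparable to $\min(1,r/s)$. So the logarithm of the $j$th factor on either side is $-\frac12\ln(1+s_j^2)+O(\ln N)$, and (a) follows.

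(b) The upper bounds follow from \eqref{small}, because $\PP\{|\xi|>N\mid Y>0\}\le1/N$. For the lower bounds, let
$$B_k:=\{x\in\R^N:\ Ax>0,\ |x|\le N,\ c_k(Ax)_k<N^{-3}\}.$$
By \eqref{vk}, the sets $B_k+jN^{-3}v_k$, $0\le j<N^2$, are disjoint subsets of $\{Ax>0\}$. Each has at least $e^{-2}$ times the Gaussian measure of $B_k$. Thus $\PP\{\xi\in B_k\}\le e^2N^{-2}\,\PP\{Y>0\}$, and we sum over $k$.
\end{proof}

\begin{rem}
Let $W=\diag(w_k)$ with $w_k>0$, and let $\Sigma_J$ denote the principal submatrices of $\Sigma$. Then
\begin{equation}\label{minor}
\det(I+W\Sigma W)=\sum_J\det\Sigma_J\prod_{k\in J}w_k^2 .
\end{equation}
All terms are positive, so replacing $D$ by $W$ changes the logarithm of the determinant by at most $2\sum_k|\ln(c_k/w_k)|$.

Further, $\Sigma+W^{-2}$ is the covariance matrix of the variables $Y_k+\eta_k/w_k$, where the $\eta_k$ are standard Gaussian and independent of each other and of $Y$. Let $\sigma_k^2$ be the mean squared error in predicting the $k$th of these variables from the preceding ones. Then $\det(\Sigma+W^{-2})=\prod_k\sigma_k^2$, and we obtain
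\begin{equation}\label{form}
\begin{split}
-\ln\PP\{Y>0\}&=\tfrac12\ln\det(I+W\Sigma W)+O\Big(N\ln N+\sum_k\Big|\ln\frac{c_k}{w_k}\Big|\Big),\\
\tfrac12\ln\det(I+W\Sigma W)&=\sum_k\ln(w_k\sigma_k).
\end{split}
\end{equation}
\end{rem}

\section{The persistence probability for discrete parameter}\label{s3}

\subsection{Some extremal characteristics of the spectrum}\label{s31}

We attach two concave functions to the pair $(S,K)$. Both come from the following form of Fekete's lemma. Note that $I_n+I_m\subset I_{n+m}$ by convexity.

\begin{pp}\label{fek}
Let the numbers $a_{n,k}$, $n\ge1$, $k\in I_n$, satisfy
$$1\le a_{n,k}\le C^n,\qquad a_{n+m,k+l}\ge a_{n,k}\,a_{m,l}.$$
For rational $t\in K$ put $\alpha(t):=\sup\{n^{-1}\ln a_{n,nt}:\ nt\in\Z^d\}$. Then $\alpha$ is bounded and concave on the rational points of $K$, and extends continuously to $\intr K$. Moreover,
$$n^{-1}\ln a_{n,k}\to\alpha(t)\quad\text{as } n\to\infty,\ \ k/n\to t\in\intr K,$$
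and $n^{-d-1}\sum_{k\in I_n}\ln a_{n,k}\to\int_K\alpha(t)\,dt$.
\end{pp}

\begin{proof}
Concavity follows from $a_{in+jm,\,ik+jl}\ge a_{n,k}^ia_{m,l}^j$. A bounded concave function is locally Lipschitz in the interior, which gives the extension. By definition $n^{-1}\ln a_{n,k}\le\alpha(k/n)$, so only the lower limit needs proof.

Fix $t\in\intr K$ and $\ve\in(0,1)$. Choose $n_0$ and $k_0\in I_{n_0}$ so that $n_0^{-1}\ln a_{n_0,k_0}>\alpha(t)-\ve$, with $k_0/n_0$ so close to $t$ that
$$t':=\ve^{-1}\big(t-(1-\ve)k_0/n_0\big)\in\intr K .$$
Let $j:=\lfloor(1-\ve)n/n_0\rfloor$. If $k/n\to t$, then $(k-jk_0)/(n-jn_0)\to t'$. For large $n$ we thus have $k-jk_0\in I_{n-jn_0}$, and hence $a_{n,k}\ge a_{n_0,k_0}^j$. The lower limit is therefore at least $(1-\ve)(\alpha(t)-\ve)$, and we let $\ve\to0$. The last assertion follows by bounded convergence, since $\partial K$ has measure zero.
\end{proof}

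The set $S$ contains a cube. Applying the Bernstein--Walsh inequality for an arc in each variable (see \cite[Section 5.5]{Ra}), we bound a polynomial $q\in\cP_n$ on the whole torus by $C^n\|q\|_S$. After enlarging $C$, this gives
\begin{equation}\label{bw}
\sum_k|q_k|\le C^n\|q\|_S,\qquad q\in\cP_n .
\end{equation}

\medskip\noindent\underline{\it The function $\beta$.}
For $k\in I_n$ let
$$c_{n,k}:=\max\{q_k:\ q\in\cP_n^+,\ \|q\|_S\le1\}.$$
These numbers satisfy the conditions of Proposition \ref{fek}. Indeed, monomials give the lower bound, \eqref{bw} gives the upper bound, and products give supermultiplicativity. We denote the resulting function by $\beta$, and put $w_{n,k}:=e^{n\beta(k/n)}$.

\medskip\noindent\underline{\it The function $\gamma$.}
Define a norm on $\cP_n$ by
$$\|q\|_{(n)}:=\max\Big\{\|q\|_S,\ \sum_k|q_k|/w_{n,k}\Big\}.$$
Concavity of $\beta$ means that $w_{n+m,k+l}\ge w_{n,k}w_{m,l}$. Hence $\|qq'\|_{(n+m)}\le\|q\|_{(n)}\|q'\|_{(m)}$ for $q\in\cP_n$ and $q'\in\cP_m$. Order $\Z^d$ lexicographically, and introduce the Chebyshev numbers
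$$m_{n,k}:=\min\{\|q\|_{(n)}:\ q\in\cP_n,\ q=z^k+\text{lower terms}\}.$$
They are submultiplicative, and $1/w_{n,k}\le m_{n,k}\le1$. So Proposition \ref{fek} applies to $1/m_{n,k}$. We denote the resulting function by $\gamma$. It satisfies $0\le\gamma\le\beta$.

\begin{den}
The {\it persistence constant} of the pair $(S,K)$ is
$$\Theta(S,K):=\int_K\big(\beta(t)-\gamma(t)\big)\,dt .$$
\end{den}

\subsection{The limit theorems}\label{s32}

\begin{thm}\label{T1}
Under Condition {\rm(C)},
\begin{equation}\label{lim1}
\lim_{n\to\infty}\frac{-\ln p_n}{n^{d+1}}=\Theta(S,K)<\infty .
\end{equation}
The limit is positive if and only if $S\cap2\pi\Z^d=\emptyset$.
\end{thm}

The next result shows that $\beta$ describes the field conditioned to stay positive.

\begin{thm}\label{T2}
Under Condition {\rm(C)}, for every compact $K'\subset\intr K$ and every $\ve>0$,
$$
\lim_{n\to\infty}\PP\Big\{\max_{k\in nK'\cap\Z^d}\Big|\frac1n\ln X(k)+\beta\Big(\frac kn\Big)\Big|>\ve\ \Big|\ X>0\text{ on }I_n\Big\}=0 .
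$$
If $S\cap2\pi\Z^d=\emptyset$, then $\beta>0$ on $\intr K$.
\end{thm}

\begin{rem}
The limit in \eqref{lim1} is the same for all densities with a given spectrum. This is the counterpart for persistence of the phenomenon found in \cite{BGT} for the prediction error.
\end{rem}

\begin{rem}\label{transl}
The constant $\Theta(S,K)$ does not change when $K$ is translated. Indeed, fix $j$ such that $jK$ contains a unit cube. For any $x$, the set $nK=(n-j)K+jK$ contains an integer translate of $(n-j)(K+x)$. Stationarity and \eqref{lim1} give $\Theta(S,K)\ge\Theta(S,K+x)$, and the reverse inequality follows in the same way.
\end{rem}

\subsection{Proof of the results of Section \ref{s32}}

In place of the lemma of Mazurkiewicz used in \cite{BGT}, we need the multivariate Remez inequality. Let $\mathcal T_n$ be the Chebyshev polynomial of the first kind.

\begin{pp}[Brudnyi and Ganzburg \cite{BG}]\label{remez}
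Let $B\subset\R^d$ be a convex body, and let $F\subset B$ be measurable with $|F|\ge(1-\eta)|B|$, $0\le\eta<1$. Then every real algebraic polynomial $P$ of degree at most $n$ satisfies
$$\sup_B|P|\le\mathcal T_n\Big(\frac{1+\eta^{1/d}}{1-\eta^{1/d}}\Big)\sup_F|P| .$$
\end{pp}

The inequality extends to complex $P$ by considering the real parts of $e^{i\phi}P$. The factor on the right is at most $C(\eta)^n$, where $C(\eta)\to1$ as $\eta\to0$. The next proof adapts that of \cite[Theorem 3.1]{BGT}.

\begin{lem}\label{bm}
Uniformly in $q\in\cP_n$, we have $\|q\|_f\le\|q\|_S\le e^{o(n)}\|q\|_f$.
\end{lem}

\begin{proof}
The first inequality is clear. Put $Q(\la):=q(e^{i\la})$, and suppose that $\|q\|_S=|Q(\la_0)|=1$, where $\la_0\in S$. Let $P$ be the Taylor polynomial of $Q$ at $\la_0$ of degree $n-1$. By \eqref{bw}, for $|\la-\la_0|\le r$,
$$|Q(\la)-P(\la)|\le C^n\frac{(C_1nr)^n}{n!}\le e^{-n},$$
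provided that $r$ is a sufficiently small constant.

By Condition (C), $\la_0$ lies in a closed convex subset of $S$ whose volume is bounded below. Contracting this subset towards $\la_0$, we obtain a convex body $B\subset S$ that contains $\la_0$, has diameter at most $r$, and satisfies $|B|\ge c$.

Let $F:=\{\la\in B:\ |Q(\la)|\le n\|q\|_f\}$. Then $\int_{B\setminus F}f\le n^{-2}$. Since $f>0$ almost everywhere on $S$, it follows that $|B\setminus F|\to0$, uniformly in $q$. Proposition \ref{remez} now gives
$$1=|P(\la_0)|\le e^{o(n)}\big(n\|q\|_f+e^{-n}\big),$$
and so $\|q\|_f\ge e^{-o(n)}$.
\end{proof}

Let $\Sigma_n$ be the covariance matrix of $(X(k))_{k\in I_n}$. It is nonsingular, and its Hermitian form is $\|q\|_f^2$. Denote the corresponding numbers \eqref{ck} by $c_{n,k}(f)$. By Lemma \ref{bm}, $c_{n,k}\le c_{n,k}(f)\le e^{o(n)}c_{n,k}$. Proposition \ref{fek} then yields
\begin{equation}\label{cw}
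\max_{k\in nK'\cap\Z^d}\Big|\ln\frac{c_{n,k}(f)}{w_{n,k}}\Big|=o(n),\qquad
\sum_{k\in I_n}\Big|\ln\frac{c_{n,k}(f)}{w_{n,k}}\Big|=o(n^{d+1})
\end{equation}
for every compact $K'\subset\intr K$.

\begin{proof}[Proof of Theorem \ref{T1}]
We apply \eqref{form} with $W=W_n:=\diag(w_{n,k})$ and the lexicographic order. In view of \eqref{cw},
\begin{equation}\label{det}
\begin{split}
-\ln p_n&=\tfrac12\ln\det(I+W_n\Sigma_nW_n)+o(n^{d+1})\\
&=\sum_{k\in I_n}\ln(w_{n,k}\sigma_{n,k})+o(n^{d+1}),
\end{split}
\end{equation}
where the prediction errors are
$$\sigma_{n,k}^2=\min\Big\{\|q\|_f^2+\sum_l\frac{|q_l|^2}{w_{n,l}^2}:\ q\in\cP_n,\ q=z^k+\text{lower terms}\Big\}.$$
By Lemma \ref{bm} and the Cauchy--Schwarz inequality, the minimized expression is within a factor $e^{o(n)}$ of $\|q\|_{(n)}^2$. Hence $\sigma_{n,k}=e^{o(n)}m_{n,k}$, uniformly in $k$. Proposition \ref{fek} now gives \eqref{lim1}.

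If $S$ meets $2\pi\Z^d$, then $q_k\le q(1,\dots,1)\le\|q\|_S$ for $q\in\cP_n^+$. Thus $\beta=\gamma=0$, and the limit is zero.

Otherwise the polynomial $q^0(z):=\prod_{j=1}^d(1+z_j)/2$ satisfies $\|q^0\|_S<1$. The largest coefficient of $(q^0)^m$ is at least $(m+1)^{-d}$. Let $k/n\to t\in\intr K$, and take $m=\lfloor\ve n\rfloor$ with $\ve=\ve(t)$ small. Multiplying $(q^0)^m$ by a monomial, we obtain a member of $\cP_n^+$ whose largest coefficient has index $k$. Therefore
\begin{equation}\label{bpos}
\beta(t)\ge-\ve\ln\|q^0\|_S>0 .
\end{equation}

Choose a closed cube $K'\subset\intr K$ and put $\beta_0:=\min_{K'}\beta>0$. Let $\Sigma'_n$ be the covariance matrix on $nK'\cap\Z^d$ generated by the smaller density $\min(f,1)$. By \eqref{minor} and monotonicity of the determinant on positive matrices,
$$\det(I+W_n\Sigma_nW_n)\ge\det(I+e^{2\beta_0n}\Sigma'_n).$$
The matrices $\Sigma'_n$ have uniformly bounded norms, and their diagonal entries equal a fixed positive number. So at least $cn^d$ of their eigenvalues exceed $c$. By \eqref{det}, the limit is positive.
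\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The limit relation follows from Proposition \ref{orth}(b) and the first relation in \eqref{cw}. The last assertion is \eqref{bpos}.
\end{proof}

\section{The persistence probability for continuous parameter}\label{s4}

\subsection{The limit theorem}

For $h>0$ the field $X(ht)$ satisfies Condition (C) with spectrum $hS$. We put
$$\theta_h:=h^{-d-1}\Theta(hS,K).$$

\begin{thm}\label{T3}
Under Condition {\rm(C)}, the following limits exist, and
$$
\lim_{T\to\infty}\frac{-\ln p(T)}{T^{d+1}}=\lim_{h\to0}\theta_h=\sup_{h>0}\theta_h<\infty .
$$
Their common value is positive if and only if $0\notin S$.
\end{thm}

A field that is positive on a fine lattice need not be positive between the lattice points. We show that a slightly smoothed field is then almost positive, and that the smoothing has little effect on the probability.

\subsection{Auxiliary lemmas}

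By stationarity and Remark \ref{transl}, we may assume that $0\in\intr K$. Fix $R\ge1$ with
$$[-1/R,1/R]^d\subset K\subset[-R,R]^d,\qquad S\subset[-R,R]^d .$$
For a field $Y$, let $\pi_NY$ be its Taylor polynomial at the origin of total degree less than $N$, and let $\Delta_N(Y):=\sup_{2TK}|Y-\pi_NY|$.

\begin{lem}\label{tay}
Let $Y$ be a centered stationary Gaussian field whose spectral density is at most $f$, and put $C_0:=2edR^2$. Then for $N\ge C_0T$ and $r\ge2$,
$$\big(\E\,\Delta_N(Y)^r\big)^{1/r}\le\sqrt r\,(C_0T/N)^N .$$
\end{lem}

\begin{proof}
A partial derivative of order $j$ of $Y$ at the origin is a Gaussian variable of variance at most $R^{2j}$. Its $L^r$ norm is at most $\sqrt r\,R^j$. Put $x:=2dR^2T$. Summing the Taylor series, we bound the left side by
$$\sqrt r\sum_{j\ge N}\frac{x^j}{j!}\le\sqrt r\,\Big(\frac xN\Big)^N\sum_{j\ge N}\frac{N^j}{j!}\le\sqrt r\,\Big(\frac{ex}N\Big)^N,$$
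as required.
\end{proof}

\begin{lem}\label{shift}
There is a constant $A>0$ such that, for all large $T$,
$$\PP\{X>-e^{-AT}\text{ on }TK\}\le e^{T}\,p(T)^{1-1/T}.$$
\end{lem}

\begin{proof}
Choose $c>0$ such that $\{f\ge c\}$ has positive measure. Any algebraic polynomial $P$ satisfies $|P|\le C\|P\|_{L^2(f)}$ on at least half of this set. Proposition \ref{remez} with $B=[-R,R]^d$ therefore gives a constant $C_1\ge1$ such that
$$|P(0)|\le C_1^N\|P\|_{L^2(f)},\qquad \deg P<N .$$
Equivalently, on the span of the derivatives of order less than $N$, the functional $\sum_\nu a_\nu\partial^\nu X(0)\mapsto a_0$ has mean square norm at most $C_1^N$. Let the Gaussian variable $Z$ represent it, so that $\|Z\|_2\le C_1^N$ and $\E[Z\,\pi_NX(t)]=1$ for all $t$.

Take $N:=\lceil2C_0C_1T\rceil$. By Lemma \ref{tay}, for $t\in TK$ and large $T$,
$$\E[ZX(t)]\ge1-\sqrt2\,(C_0C_1T/N)^N\ge1/2 .$$
So $x(t):=\E[ZX(t)]/\|Z\|_2$ is at least $e^{-AT}$ on $TK$, for a suitable $A$. By the Cameron--Martin formula and H\"older's inequality,
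$$
\PP\{X+x>0\text{ on }TK\}=\E\big[e^{Z/\|Z\|_2-1/2}\,\mathbf 1_{\{X>0\text{ on }TK\}}\big]\le e^{(T-1)/2}p(T)^{1-1/T}.
$$
The event in the lemma is contained in the event on the left.
\end{proof}

Let $\kappa$ be the density of the sum of $N\ge2$ independent vectors, each uniform on $[-h/2,h/2]^d$. Its Fourier transform is
\begin{equation}\label{kap}
\widehat\kappa(\la)=\prod_{j=1}^d\Big(\frac{\sin(h\la_j/2)}{h\la_j/2}\Big)^N .
\end{equation}
We need a classical property of these splines (see Schoenberg \cite{Sc}).

\begin{lem}\label{spl}
Every polynomial $P$ of total degree less than $N$ satisfies
$$(\kappa*P)(t)=h^d\sum_{k\in\Z^d}P(hk)\,\kappa(t-hk).$$
\end{lem}

\begin{proof}
The function $\widehat\kappa$ vanishes to order at least $N$ at the non-zero points of $(2\pi/h)\Z^d$. Hence the Fourier transform of $s\mapsto P(s)\kappa(t-s)$ vanishes at these points. The Poisson summation formula gives the result.
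\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $p_n^{(h)}:=\PP\{X(hk)>0,\ k\in I_n\}$. Since $p(T)\le p^{(h)}_{\lfloor T/h\rfloor}$, Theorem \ref{T1} gives
\begin{equation}\label{low}
\liminf_{T\to\infty}\frac{-\ln p(T)}{T^{d+1}}\ge\sup_{h>0}\theta_h .
\end{equation}

For the opposite bound, take $A$ from Lemma \ref{shift}, put $L:=\max(eC_0,2A)$, and fix $h\le1/(LR)$. Define
$$
N:=\lceil LT\rceil,\quad n:=\lceil T/h+NR/2\rceil,\quad \ve:=\tfrac15e^{-AT},\quad \rho:=\exp(-T^{d+2}).
$$
For large $T$ we have $TK-\operatorname{supp}\kappa\subset hnK\subset2TK$. The field $Y:=\kappa*X$ has spectral density $\widehat\kappa^2f$, and by \eqref{kap},
\begin{equation}\label{eta}
\eta:=e^{-dNh^2R^2}\le\widehat\kappa\le1\quad\text{on }S .
\end{equation}
Since $(C_0T/N)^N\le e^{-2AT}$, Lemma \ref{tay} with $r=T^{d+2}$ and Markov's inequality give, for large $T$,
\begin{equation}\label{err}
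\PP\{\Delta_N(X)>\ve\}\le\rho,\qquad\PP\{\Delta_N(Y)>\ve\}\le\rho .
\end{equation}

Suppose that $X(hk)>0$ for all $k\in I_n$, and that neither event in \eqref{err} occurs. Then $\pi_NX(hk)\ge-\ve$ for $k\in I_n$. The weights $h^d\kappa(t-hk)$ in Lemma \ref{spl} are nonnegative and sum to one, so $\kappa*\pi_NX\ge-\ve$ on $TK$. It follows that $Y\ge-2\ve$, and then $\pi_NY\ge-3\ve$, on $TK$. Thus
$$\PP\{\pi_NY\ge-3\ve\text{ on }TK\}\ge p_n^{(h)}-2\rho .$$

The coefficient vectors of $\pi_NX$ and $\pi_NY$ are nondegenerate centered Gaussian vectors of dimension at most $N^d$. By \eqref{eta}, their covariance matrices satisfy $\eta^2\Sigma_X\le\Sigma_Y\le\Sigma_X$ as quadratic forms. So the density of the first vector is everywhere at least $\eta^{N^d}$ times that of the second. Using \eqref{err} once more, we obtain
$$\PP\{X\ge-4\ve\text{ on }TK\}\ge\eta^{N^d}\big(p_n^{(h)}-2\rho\big)-\rho .$$

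By Theorem \ref{T1}, the terms containing $\rho$ are negligible. Since $4\ve<e^{-AT}$, Lemma \ref{shift} yields
\begin{equation}\label{up}
\limsup_{T\to\infty}\frac{-\ln p(T)}{T^{d+1}}\le\Big(1+\frac{hLR}2\Big)^{d+1}\theta_h+dR^2L^{d+1}h^2 .
\end{equation}
The constants $L$ and $R$ do not depend on $h$. Relations \eqref{low} and \eqref{up} show first that $\sup_h\theta_h$ is finite, and then, as $h\to0$, that both limits exist and equal this supremum.

Finally, for small $h$ the set $hS$ meets $2\pi\Z^d$ exactly when $0\in S$. The assertion about positivity thus follows from Theorem \ref{T1}. \qed

\section{Evaluation of the limit in dimension one}\label{s5}

From now on $d=1$ and $K=[0,1]$, so that $\cP_n$ is the space of polynomials of degree at most $n$. The constant $\Theta(S,K)$ depends only on the union of arcs $E:=\{e^{i\la}:\la\in S\}$, and we denote it by $\Theta(E)$.

\subsection{Preliminaries}

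For the potential theory used below, see Ransford \cite{Ra}. Let $\cL$ be the class of subharmonic functions $u\not\equiv-\infty$ on $\C$ with $u(z)\le\ln^+|z|+O(1)$. Let $\mu_u:=\Delta u/(2\pi)$ be the Riesz measure of $u$.

The Green function $g=g_E$ is the largest member of $\cL$ that is nonpositive on $E$. It is continuous, and
$$g(z)=\ln|z|-\ln\tau(E)+o(1),\qquad z\to\infty,$$
where $\tau(E)$ is the transfinite diameter of $E$. In particular, $|q|\le\|q\|_S\,e^{ng}$ on $\C$ for $q\in\cP_n$.

A polynomial with nonnegative coefficients also satisfies $|q(z)|\le q(|z|)$. This leads to the following variant of the Green function.

\begin{den}
A function $u\in\cL$ is {\it admissible} if $u\le0$ on $E$ and $u(z)\le u(|z|)$ for all $z$. We put
$$U(z):=\sup\{u(z):\ u\text{ is admissible}\},\qquad\varphi(s):=U(e^s),\quad s\in\R .$$
We write $U_*(z):=U(|z|)$ for $z\ne0$, and define $U_*(0)$ by continuity (see Lemma \ref{env}).
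\end{den}

We shall use three known results. Call a continuous function $w$ on $\C$ a {\it weight} if $w(z)-\ln|z|$ has a finite limit at infinity. For a weight $w$, let $B_n(w):=\{q\in\cP_n:\ |q|\le e^{nw}\text{ on }\C\}$, and let $\vol$ be Lebesgue measure on $\cP_n\cong\C^{n+1}$.

\begin{pp}\label{known}
The following assertions hold.
\begin{itemize}
\item[(a)] {\rm(Babayan, Ginovyan and Taqqu \cite[Theorem 3.1]{BGT})} If $\sigma_n^2(f)$ is the mean squared error in predicting $X(0)$ from $X(-n),\dots,X(-1)$, then $\sigma_n(f)^{1/n}\to\tau(E)$.
\item[(b)] {\rm(Bergweiler and Eremenko \cite{BE})} Let $\mu$ be a probability measure on $\C$, invariant under conjugation, whose potential
$$u(z)=\int\big(\ln|z-\zeta|-\ln^+|\zeta|\big)\,d\mu(\zeta)$$
satisfies $u(z)\le u(|z|)$. Then $\mu$ is a weak limit of normalized zero counting measures of polynomials with positive coefficients.
\item[(c)] {\rm(Berman and Boucksom \cite[Theorem A]{BB}, for the Riemann sphere)} Let $w_1,w_2$ be weights, and let $V_j$ be the largest minorant of $w_j$ in $\cL$. Then
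$$\lim_{n\to\infty}\frac1{n^2}\ln\frac{\vol B_n(w_1)}{\vol B_n(w_2)}=\int(V_1-V_2)\,d(\mu_{V_1}+\mu_{V_2}).$$
\end{itemize}
\end{pp}

\subsection{A formula for the persistence constant}

\begin{thm}\label{T4}
The following assertions hold.
\begin{itemize}
\item[(a)] For $0<t<1$ we have $\beta(t)=\inf_{s\in\R}\,(\varphi(s)-ts)$.
\item[(b)] The persistence constant is
\begin{equation}\label{energy}
\Theta(E)=\frac12\int_{\C}(U_*-U)\,d(\mu_U+\mu_{U_*}).
\end{equation}
\item[(c)] If $g(z)\le g(|z|)$ for all $z$, then $U=g$ and
$$\Theta(E)=\int_0^1\beta(t)\,dt+\frac12\ln\tau(E).$$
\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{T4}}

\begin{lem}\label{env}
The function $U_*$ is a weight and belongs to $\cL$. The function $U$ is admissible, and it is the largest minorant of $\min(g,U_*)$ in $\cL$.
\end{lem}

\begin{proof}
We have $\ln^+|z|\le U\le g$. If $u$ is admissible, then $u(e^s)=\max_{|z|\le e^s}u$, which is a convex nondecreasing function of $s$. Hence $\varphi$ is convex and nondecreasing, and $\max(s,0)\le\varphi(s)\le\max(s,0)+C$. So $\varphi(s)$ has a finite limit at $-\infty$, and $\varphi(s)-s$ has one at $+\infty$. This proves the first assertion.

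Let $V$ be the largest minorant in $\cL$ of the continuous function $\min(g,U_*)$. Every admissible function is such a minorant, so $U\le V$. For $z\ne0$ it follows that $V(z)\le U(|z|)\le V(|z|)$. Thus $V$ is admissible, and $V=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(a) Let $\psi(s):=\sup\{\beta(t)+ts:\ t\in[0,1]\text{ rational}\}$. Since $\beta$ is concave, it suffices to prove that $\psi=\varphi$.

Let $q\in\cP_n^+$ with $\|q\|_S=1$. The function $n^{-1}\ln|q|$ is admissible, and $q_ke^{ks}\le q(e^s)$. This gives $\psi\le\varphi$. Also, $q(e^s)^m\le(nm+1)e^{nm\psi(s)}$ for every $m$, by the definition of $\beta$. Letting $m\to\infty$ and using homogeneity, we find that every non-zero $q\in\cP_n^+$ satisfies
\begin{equation}\label{psi}
n^{-1}\ln q(e^s)\le\psi(s)+n^{-1}\ln\|q\|_S .
\end{equation}

The function $U$ is invariant under conjugation, $\mu_U$ is a probability measure, and $U$ differs from the potential of $\mu_U$ by a constant. By Proposition \ref{known}(b), there are polynomials $Q_j$ with positive coefficients whose normalized zero counting measures converge weakly to $\mu_U$. Multiply $Q_j$ by a positive number so that $u_j:=(\deg Q_j)^{-1}\ln|Q_j|$ has the same mean over the unit circle as $U$. The kernel in Proposition \ref{known}(b), viewed as an element of $L^1_{\rm loc}(\C)$, is continuous in $\zeta$ and tends to zero as $\zeta\to\infty$. Therefore $u_j\to U$ in $L^1_{\rm loc}(\C)$.

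Since $U\le g$, Hartogs' lemma gives $\limsup_j\max_Eu_j\le0$. By \eqref{psi}, we have $u_j\le u_j(e^s)\le\psi(s)+o(1)$ in the disk $|z|<e^s$. Hence $U\le\psi(s)$ almost everywhere in this disk, and so everywhere in it by subharmonicity. As $\varphi$ is continuous, $\varphi(s)\le\psi(s)$.

\medskip
(b) Put $\widetilde w_k:=\inf_se^{n\varphi(s)-ks}$ for $0\le k\le n$, and $\widetilde W:=\diag(\widetilde w_k)$. By (a), $\widetilde w_k=w_{n,k}$ for $0<k<n$. For $k=0$ and $k=n$ both numbers lie in $[1,C^n]$. So \eqref{minor} and \eqref{det} give
\begin{equation}\label{ratio}
-\ln p_n=\frac12\ln\frac{\det(\Sigma_n+\widetilde W^{-2})}{\det\widetilde W^{-2}}+o(n^2).
\end{equation}
By Cauchy's inequalities and the triangle inequality,
\begin{equation}\label{cauchy}
\max_k\frac{|q_k|}{\widetilde w_k}\le\sup_\C|q|e^{-nU_*}\le\sum_k\frac{|q_k|}{\widetilde w_k},\qquad q\in\cP_n .
\end{equation}
Also, $\sup_\C|q|e^{-ng}=\|q\|_S$.

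Consider the unit balls of the Hermitian forms $\widetilde W^{-2}$ and $\Sigma_n+\widetilde W^{-2}$. By \eqref{cauchy} and Lemma \ref{bm}, they agree, up to dilations by $e^{o(n)}$, with $B_n(U_*)$ and with $B_n(g)\cap B_n(U_*)=B_n(\min(g,U_*))$, respectively. The volume of the unit ball of a Hermitian form is inversely proportional to its determinant. Hence \eqref{ratio} becomes
$$-\ln p_n=\frac12\ln\frac{\vol B_n(U_*)}{\vol B_n(\min(g,U_*))}+o(n^2).$$
Now \eqref{energy} follows from Proposition \ref{known}(c), Lemma \ref{env} and Theorem \ref{T1}.

\medskip
(c) In this case $g$ is admissible, so $U=g\le U_*$. By \eqref{cauchy}, $|q_k|\le\widetilde w_k\|q\|_S$. Lemma \ref{bm} then gives $\widetilde W^{-2}\le e^{o(n)}\Sigma_n$, and we may replace $\Sigma_n+\widetilde W^{-2}$ by $\Sigma_n$ in \eqref{ratio}. Since $\det\Sigma_n=\prod_{j=1}^n\sigma_j^2(f)$, we obtain
$$-\ln p_n=\sum_{k=0}^n\ln\widetilde w_k+\sum_{j=1}^n\ln\sigma_j(f)+o(n^2).$$
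It remains to divide by $n^2$ and apply Proposition \ref{known}(a).
\end{proof}

\subsection{Examples}

As in the computation of transfinite diameters in \cite{BGT}, we first reduce an arc to a segment, and then use the mapping $z\mapsto z^m$.

\begin{exa}\label{ex1}
Let $\Gamma_\delta:=\{e^{i\la}:\ \delta\le\la\le2\pi-\delta\}$, where $0<\delta<\pi$, and put $\tau:=\cos(\delta/2)$. If $G$ is the Green function of $[-1,1]$, then the Green function of $\Gamma_\delta$ is
$$g(e^s)=\tfrac12\operatorname{Re}s+G\big(\tau^{-1}\cosh(s/2)\big),\qquad s\in\C .$$
Indeed, the right side is a single-valued continuous function of $z=e^s$. It vanishes on $\Gamma_\delta$, is harmonic elsewhere, stays bounded at $z=0$, and equals $\ln|z|-\ln\tau+o(1)$ at infinity. In particular, $\tau(\Gamma_\delta)=\tau$.

For $\operatorname{Re}s=x$, the point $\cosh(s/2)$ lies on the ellipse with semi-axes $\cosh(x/2)$ and $|\sinh(x/2)|$. The level curve of $G(\cdot/\tau)$ through $\cosh(x/2)$ is the ellipse with semi-axes $\cosh(x/2)$ and $(\cosh^2(x/2)-\tau^2)^{1/2}$, which encloses the first one. Thus $g(z)\le g(|z|)$, and Theorem \ref{T4}(c) applies.

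For real $s$ we have
$$
\varphi(s)=\frac s2+\operatorname{arcosh}\frac{\cosh(s/2)}\tau,\qquad
\varphi'(s)\big(1-\varphi'(s)\big)=\frac{\sin^2(\delta/2)}{2(\cosh s-\cos\delta)} .
$$
By Theorem \ref{T4}(a), $\beta(0+)=\beta(1-)=-\ln\tau$, and $\beta'(t)=-s$ at $t=\varphi'(s)$. Integrating by parts twice, we get
$$
\int_0^1\beta(t)\,dt=-\ln\tau+\frac12\int_\R\varphi'(1-\varphi')\,ds=-\ln\tau+\frac{\pi-\delta}4\tan\frac\delta2 ,
$$
where we used $\int_\R(\cosh s-\cos\delta)^{-1}ds=2(\pi-\delta)/\sin\delta$. Therefore
\begin{equation}\label{arc}
\Theta(\Gamma_\delta)=\frac{\pi-\delta}4\tan\frac\delta2-\frac12\ln\cos\frac\delta2 .
\end{equation}
\end{exa}

\begin{exa}\label{ex2}
For $m\ge2$ let
$$E_m:=\{e^{i\la}:\ \delta/m\le|\la|\le(2\pi-\delta)/m\}.$$
This set consists of two of the $m$ arcs in the preimage of $\Gamma_\delta$ under $z\mapsto z^m$. Let $g$ still denote the Green function of $\Gamma_\delta$. We claim that the function $U$ of the set $E_m$ equals
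$$
V(z):=\begin{cases}m^{-1}g(z^m),&|\arg z|\le2\pi/m,\\ m^{-1}g(|z|^m),&\text{otherwise}.\end{cases}
$$

The function $V$ is continuous, and it is subharmonic outside the closed sector $|\arg z|\le2\pi/m$. It dominates $m^{-1}g(z^m)$ everywhere and coincides with it in that sector. So the sub-mean value inequality holds at the points of the sector as well. The remaining conditions are clear, and $V$ is admissible.

Conversely, let $u$ be admissible for $E_m$. For $\zeta\ne0$ put
$$v(\zeta):=\max\{u(z):\ z^m=\zeta,\ |\arg z|<2\pi/m\}.$$
Off the positive axis, $v$ is locally the maximum of two subharmonic functions. Near that axis we have, with the principal root,
$$u(\zeta^{1/m})\le v(\zeta)\le u(|\zeta|^{1/m}),$$
and equality holds on the axis. The right inequality gives upper semicontinuity there, and the left one gives the sub-mean value inequality. As $v$ is bounded above near the origin, it extends to a subharmonic function on $\C$.

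Moreover, $mv\in\cL$ and $v\le0$ on $\Gamma_\delta$. Hence $mv\le g$, which means that $u\le V$ in the open sector. Elsewhere $u(z)\le u(|z|)\le V(|z|)=V(z)$ for $z\ne0$, and $u(0)\le V(0)$ follows by subharmonicity. This proves the claim.

We now apply \eqref{energy}. The integrand vanishes outside the two sectors $0<\pm\arg z<2\pi/m$. Each of them is mapped conformally by $z^m$ onto $\C\setminus[0,\infty)$. Under this mapping the integrand and the Riesz measures become $1/m$ times those for $\Gamma_\delta$, and the integrand for $\Gamma_\delta$ vanishes on $[0,\infty)$. Therefore
\begin{equation}\label{two}
\Theta(E_m)=\frac2{m^2}\,\Theta(\Gamma_\delta).
\end{equation}
\end{exa}

These examples give the formulas announced in the introduction.

\begin{thm}
Let $d=1$ and $K=[0,1]$, and let $f$ be positive almost everywhere on $S$ and zero elsewhere.
\begin{itemize}
\item[(a)] If $S=\{\delta\le|\la|\le\pi\}$, where $0<\delta<\pi$, then \eqref{main1} holds.
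\item[(b)] If $S=\{a\le|\la|\le b\}$, where $0<a<b<\infty$, then \eqref{main2} holds.
\end{itemize}
\end{thm}

\begin{proof}
Assertion (a) follows from Theorem \ref{T1} and \eqref{arc}. For (b), put $\delta:=2\pi a/(a+b)$ and $h:=2\pi/(m(a+b))$. The image of $hS$ on the unit circle is $E_m$. By \eqref{two},
$$\theta_h=h^{-2}\Theta(E_m)=\frac{(a+b)^2}{2\pi^2}\,\Theta(\Gamma_\delta)$$
for every $m\ge2$. We let $m\to\infty$ and apply Theorem \ref{T3} and \eqref{arc}.
\end{proof}

\end{document}
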